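\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Li}{\operatorname{Li}}

\title{Small divisors and\\ lattice paths below a line of real slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banderier and Wallner solved a problem of Knuth by giving a two-term expansion, with relative error $O(n^{-2})$, for the number of lattice paths below a line of slope $2/5$. We determine what becomes of this theorem for every positive real slope and every non-negative intercept.

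For an irrational slope, the answer depends on the denominators $Q_k$ of a continued fraction. A second term exists if and only if $\sum_k\sqrt{Q_{k+1}}/Q_k$ converges, and we then give a formula for it. In all cases the relative remainder has the exact exponent $-\frac12-\frac1{\mu-1}$, where $\mu$ is the irrationality exponent of the slope. It is never $o(n^{-3/2})$, and it is $O(n^{-3/2})$ precisely for badly approximable slopes such as $1/\sqrt2$. The error term $O(n^{-2})$ therefore characterizes rational slopes.
\end{abstract}

\section{Introduction}

Paths with North and East steps below a line of rational slope can be counted exactly, either by Bizley's formula~\cite{Biz} or by the kernel method. Banderier and Flajolet~\cite{BF} combined the latter with singularity analysis to obtain asymptotics. In 2014, prompted by an identity of Nakamigawa and Tokushige~\cite{NT}, Knuth compared the numbers $A_n$ and $B_n$ of paths which reach the same point below two parallel lines of slope $2/5$. He conjectured that
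\begin{equation}\label{eq:knuth}
\frac{A_n}{B_n}=\kappa_1-\frac{\kappa_2}{n}+O(n^{-2}).
\end{equation}
The main theorem of Banderier and Wallner~\cite[Section~6]{BW} gives two-term expansions of $A_n$ and $B_n$, and hence~\eqref{eq:knuth}. They also explain how to treat other rational slopes. Their method needs an algebraic generating function, with its finitely many dominant singularities. They announce a companion article on irrational slopes, of which we know no published version.

In probability theory, these paths are random walks conditioned to stay positive, and an irrational slope gives steps in a shifted lattice $p+\Z$. The leading term for such walks was found by Vatutin and Wachtel~\cite{VW} when the walk starts at the boundary. For other starting points see Doney~\cite{Don}, and Grama and Xiao~\cite{GX}, whose leading-order approximation covers shifted lattices and comes with an error estimate. For integer-valued walks of span $1$, expansions to all orders are due to Denisov, Tarasov and Wachtel~\cite{DTW}, and for arbitrary endpoints to Tarasov~\cite{Tar}. This last article, from October 2026, records the case of a line of irrational slope as open, and suggests that the expansions extend to shifted lattices once an oscillation is taken into account.

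In number theory, the sums $\sum_j j^{-a}(\{jp\}-\frac12)$ go back to Hecke~\cite{Hec}. We shall see that they govern everything beyond the leading term. Diophantine effects are also known in the central limit theorem for steps with at least three values~\cite{DF}. Here the free walk is binomial and its local expansion is classical, so the small divisors are created by the boundary.

We improve on~\cite{BW}, and on these later results, in three ways:
\begin{enumerate}
\item We prove a two-term expansion for every irrational slope with $\sum_k\sqrt{Q_{k+1}}/Q_k<\infty$. This includes almost all slopes and all algebraic irrationals.
\item We prove that this condition is necessary, for each individual line.
\item We find the exact exponent of the remainder for every line of irrational slope. In particular, the expansion in powers of $1/n$ never has a third term.
\end{enumerate}
We claim no novelty for the leading term, nor for the existence of an expansion at rational slopes. Our proof gives both along the way.

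\medskip
\textbf{Plan of this article.}
\begin{itemize}
\item Section~\ref{sec:problem} sets up the problem and states the main theorem.
\item Section~\ref{sec:rec} derives a recurrence, in which a sawtooth function appears.
\item Section~\ref{sec:saw} bounds weighted sums of this function.
\item Section~\ref{sec:asy} proves the expansions, and Section~\ref{sec:opt} shows that they are optimal.
\item Section~\ref{sec:ratio} returns to Knuth's ratio and gives examples.
\end{itemize}

\section{Knuth's problem for an arbitrary slope}\label{sec:problem}

Fix $\alpha>0$ and $\beta\ge0$. We count paths from the origin, with East and North steps, which stay weakly below the line $Y=\alpha X+\beta$. Put
\[
p=\frac{\alpha}{1+\alpha},\qquad q=1-p,\qquad \rho=p^pq^q,\qquad \gamma=(2\pi pq)^{-1/2}.
\]
Congruences between real numbers are taken modulo $1$.

\begin{definition}[Altitudes and the associated walk]
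The \emph{altitude} of $(X,Y)$ is $pX-qY+q\beta$. Let $(S_n)$ be the centred random walk with $S_0=0$ whose steps are $+p$ with probability $q$ and $-q$ with probability $p$. For $x,y\ge0$ let
\[
P_n(x,y)=\Pb(x+S_i\ge0\text{ for all }i\le n,\ x+S_n=y).
\]
This vanishes unless $y-x\equiv np$, in which case we call $(x,y)$ \emph{$n$-admissible}.
\end{definition}

This is the real version of the bijection in~\cite[Section~4]{BW}. The origin has altitude $x=q\beta$. Each path to $(X,Y)$ has probability $q^Xp^Y$, so the number of paths of length $n$ ending at altitude $y$ is
\[
\rho^{-n}\alpha^{y-x}P_n(x,y).
\]
The endpoint closest to the line has altitude $y_n:=\{x+np\}$.

\begin{definition}[Ladder functions]
For $x,y\ge0$ put $\nu_0^\pm=1$ and
\[
\nu_k^-(x)=\Pb(S_1,\dots,S_k<0,\ S_k\ge-x),\qquad
\nu_k^+(y)=\Pb(S_1,\dots,S_k\ge0,\ S_k\le y).
\]
Let $V^\pm=\sum_{k\ge0}\nu_k^\pm$ and $K_0(x,y)=V^-(x)V^+(y)\ge1$. For $n\ge1$ and $n$-admissible $(x,y)$, define $E_n$ by
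\[
P_n(x,y)=\gamma n^{-3/2}\bigl(K_0(x,y)+E_n(x,y)\bigr).
\]
\end{definition}

For irrational $\alpha$, let $1=Q_0\le Q_1<Q_2<\cdots$ be the denominators of the convergents of $p$. The numbers $\alpha$ and $p$ have the same irrationality exponent
\[
\mu=1+\limsup_{k\to\infty}\frac{\log Q_{k+1}}{\log Q_k}\in[2,\infty],
\]
and they are \emph{badly approximable} when $Q_{k+1}/Q_k$ is bounded. The decisive condition is
\begin{equation}\tag{C}\label{C}
\sum_{k\ge0}b_k<\infty,\qquad\text{where } b_k:=\frac{\sqrt{Q_{k+1}}}{Q_k}.
\end{equation}
It holds when $\mu<3$ and fails when $\mu>3$.

\begin{theo}[Asymptotics below a line of real slope]\label{main}
All upper bounds below are uniform over bounded admissible $(x,y)$.
\begin{enumerate}
\item[(i)] If $\alpha$ is rational, or is irrational and satisfies~\eqref{C}, then
\[
P_n(x,y)=\frac{\gamma}{n^{3/2}}\Bigl(K_0(x,y)+\frac{K_1(x,y)}{n}+R_n(x,y)\Bigr),\qquad R_n=o(1/n),
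\]
where $K_1$ is the locally bounded function~\eqref{eq:K1}. For rational $\alpha$ one has $R_n=O(n^{-2})$.
\item[(ii)] If $\alpha$ is irrational and~\eqref{C} fails, then $E_n=O(n^{-1/2})$, but for every $x\ge0$ the sequence $nE_n(x,y_n)$ is unbounded. In this case we put $R_n:=E_n$.
\item[(iii)] For every irrational $\alpha$ and every $\varepsilon>0$ one has $R_n=O(n^{-\frac12-\frac1{\mu-1}+\varepsilon})$. For every $x\ge0$,
\[
\limsup_{n\to\infty}\frac{\log|R_n(x,y_n)|}{\log n}=-\frac12-\frac1{\mu-1}.
\]
\item[(iv)] For every irrational $\alpha$ and every $x\ge0$, the sequence $R_n(x,y_n)$ is not $o(n^{-3/2})$. It is $O(n^{-3/2})$ if and only if $\alpha$ is badly approximable.
\end{enumerate}
\end{theo}

The negative statements do not come from a poor choice of coefficients. For irrational $\alpha$, the functions $K_0$ and $K_1$ are right-continuous in $y$, and every tail of $(y_n)$ is dense in $[0,1)$. So any expansion of $P_n(x,y_n)$ with right-continuous coefficients must begin with these.

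\medskip
\textbf{Conventions.} We fix $H\ge1$ and take $x,y\in[0,H]$. Constants in $O$, $\ll$ and $\asymp$ may depend on $p$ and $H$. We write $e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. The symbol $t_+^{a}$ means $t^a$ if $t>0$, and $0$ otherwise.

If $p$ is rational with denominator $Q$, we round $x$ and $y$ down to multiples of $1/Q$. For admissible pairs this changes neither $P_n$ nor $K_0$. If $p$ is irrational we read $1/Q$ as $0$. In both cases the \emph{sawtooth} is
\[
s(\theta)=\{\theta\}-\frac12+\frac1{2Q}.
\]

\section{A recurrence, and the sawtooth it contains}\label{sec:rec}

Let $\pi_j(w)=\Pb(S_j=w)$. For $j\ge1$, $w\equiv jp$ and $|w|\le H$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi_j(w)=\gamma\bigl(j^{-1/2}+\xi_j(w)\bigr),\qquad \xi_j(w)=\eta(w)j^{-3/2}+O(j^{-5/2}),
\end{equation}
where
\[
\eta(w)=\frac{(q-p)w-w^2}{2pq}-\frac{1-pq}{12pq}.
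\]
Given $(x,y)$, all sums over $w$ are restricted to $-x\le w\le y$. We put
\[
\sigma_w=\begin{cases}(x+w,y)&\text{if }w<0,\\(x,y-w)&\text{if }w\ge0,\end{cases}
\qquad \Dc_tf=\sum_{w\equiv t}f(\sigma_w),\qquad t_m=y-x-mp.
\]
Thus $\sigma_w$ is $m$-admissible exactly when $w\equiv t_m$. The next lemma is a version for two endpoints of a recurrence of Eppel and of Alili and Doney; see~\cite[Section~2]{VW}.

\begin{lemma}[Recurrence]\label{lem:rec}
We have
\begin{equation}\label{eq:rec}
nP_n(x,y)=\sum_{j=1}^n\sum_w\pi_j(w)P_{n-j}(\sigma_w),
\end{equation}
and
\begin{equation}\label{eq:am}
a_m:=\Dc_{t_m}P_m=\sum_{k+l=m}\nu_k^-(x)\nu_l^+(y),\qquad\text{so that}\quad\sum_{m\ge0}a_m=K_0.
\end{equation}
Moreover $\nu_m^\pm(H)$, $a_m$ and $P_m$ are all $O((1+m)^{-3/2})$.
\end{lemma}

\begin{proof}
Let $\Mc_m$ be the law of $(u,v)=(-\min_{i\le m}S_i,\ S_m-\min_{i\le m}S_i)$. Cut the walk at its first minimum and reverse the first part. This shows that $\Mc_m=\sum_{k+l=m}d\nu_k^-\otimes d\nu_l^+$. The Baxter--Spitzer identity~\cite[Chapter~XVIII]{Fel} states that
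\[
\sum_{k\ge0}z^k\int e^{-\lambda v}\,d\nu_k^+(v)=\exp\sum_{j\ge1}\frac{z^j}{j}\,\Eb\bigl[e^{-\lambda|S_j|};S_j\ge0\bigr],
\]
and likewise for $\nu^-$ with $S_j<0$. Multiply the two identities, with independent parameters $\lambda$, and apply $z\,d/dz$. We find that $n\Mc_n$ is the sum, with weights $\pi_j(w)$, of the translates of $\Mc_{n-j}$ by $(-w,0)$ for $w<0$ and by $(0,w)$ for $w\ge0$. Since $P_n(x,y)=\Mc_n\{x-u=y-v\ge0\}$, this gives~\eqref{eq:rec}.

Next, $P_m(\sigma_w)$ is the $\Mc_m$-mass of the part of $[0,x]\times[0,y]$ on which
\begin{equation}\label{eq:diag}
(y-v)-(x-u)=w.
\end{equation}
Summing over $w$ gives~\eqref{eq:am}.

Finally, $\Eb\,e^{-|S_j|}\ll j^{-1/2}$. Hence $\nu_k^\pm(H)\le e^H[z^k]\exp(C\Li_{3/2}(z))\ll k^{-3/2}$, by singularity analysis of the polylogarithm~\cite[Section~VI.8]{FS}. The bound for $P_m\le a_m$ follows by convolution.
\end{proof}

We shall insert the leading term $K_0$ into the right-hand side of~\eqref{eq:rec}. The outcome can be computed exactly. Introduce the probability weights $\lambda_k^-=\nu_k^-(x)/V^-(x)$ and $\lambda_k^+=\nu_k^+(y)/V^+(y)$, which are $O((1+k)^{-3/2})$, and put
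\begin{equation}\label{eq:F}
F=V^+(y)\int_0^xV^-(u)\,du+V^-(x)\int_0^yV^+(v)\,dv+\frac{K_0}{Q}.
\end{equation}

\begin{lemma}[Sawtooth identity]\label{lem:sawid}
For all $t$ (in $Q^{-1}\Z$ if $p$ is rational),
\[
\Dc_tK_0=F-K_0\sum_{k\ge0}\bigl(\lambda_k^-\,s(x+kp+t)+\lambda_k^+\,s(y-kp-t)\bigr).
\]
\end{lemma}

\begin{proof}
Writing $V^\pm$ as the integral of $dV^\pm$, we get
\begin{align*}
\Dc_tK_0={}&V^+(y)\int_{[0,x]}\#\{w\equiv t:\ u-x\le w<0\}\,dV^-(u)\\
&+V^-(x)\int_{[0,y]}\#\{w\equiv t:\ 0\le w\le y-v\}\,dV^+(v).
\end{align*}
The two cardinalities are $x-u-\{x-u+t\}+\{t\}$ and $y-v+1-\{y-v-t\}-\{t\}$. The terms $\pm\{t\}K_0$ cancel. It remains to note that $d\nu_k^-$ is carried by $u\equiv-kp$, and $d\nu_k^+$ by $v\equiv kp$.
\end{proof}

\section{Weighted sums of the sawtooth}\label{sec:saw}

\begin{definition}[Size of a weight]
A smooth function $f$ on $(0,\infty)$ has \emph{size} $A$ if $|t^if^{(i)}(t)|\le C_iA(t)$ for all $i\ge0$ and $t\ge\frac12$. Here $A$ is a power function or the minimum of two. Both $f$ and $A$ may depend on parameters such as $n$, but the $C_i$ may not.
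\end{definition}

The letter $M$ always runs over $1,2,4,\dots$. Fix a smooth $\varphi$ supported in $[\frac12,2]$ with $\sum_M\varphi(t/M)=1$ for $t\ge1$. We define
\[
\Sc^\pm[f](\theta)=\sum_{j\ge1}f(j)\,s(\theta\pm jp),\qquad \hat f(\theta)=\sum_{j}f(j)e(j\theta),
\]
where the sums are taken over each \emph{dyadic piece} $\varphi(\cdot/M)f$ first, and then over $M$. Repeated summation by parts shows that, for every fixed $d$,
\begin{equation}\label{eq:parts}
\sum_j\varphi(j/M)f(j)e(j\theta)\ll MA(M)(1+M\|\theta\|)^{-d}.
\end{equation}

For irrational $p$ we use the standard facts
\begin{equation}\label{eq:cf}
Q_{k+2}\ge2Q_k,\qquad \|Q_kp\|<\frac1{Q_{k+1}},\qquad \|rp\|>\frac1{2Q_{k+1}}\quad\text{for }0<|r|<Q_{k+1}.
\end{equation}

\begin{lemma}[Truncated Fourier expansion]\label{lem:vaaler}
Let $p$ be irrational and $L\ge Q_l$. Suppose that $|h(m)|\le h_0(1+|m|/L)^{-2}$ for $m\in\Z$. Then
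\[
\sum_mh(m)s(\theta+mp)=\sum_{0<|r|\le Q_l/2}c_r\,e(r\theta)\hat h(rp)+O(h_0L/Q_l).
\]
The $c_r$ depend only on $r$ and $l$. They satisfy $|c_r|\ll1/|r|$, and $|c_r|\gg1/|r|$ for $|r|\le Q_l/4$.
\end{lemma}

\begin{proof}
Let $D=\lfloor Q_l/2\rfloor+1$ and $c_r=-\Phi(r/D)/(2\pi ir)$, where $\Phi(t)=\pi t(1-|t|)\cot\pi t+|t|$. The function $\Phi$ lies in $[0,1]$, and is at least $\frac12$ on $[-\frac12,\frac12]$. Vaaler's inequality~\cite[Theorem~18]{Vaa} states that
\[
\Bigl|s(\theta)-\sum_{0<|r|<D}c_re(r\theta)\Bigr|\le\frac1{2D^2}\Bigl(\frac{\sin\pi D\theta}{\sin\pi\theta}\Bigr)^2\ll(1+Q_l\|\theta\|)^{-2}.
\]
By~\eqref{eq:cf}, any $Q_l$ consecutive points $\theta+mp$ are $1/(2Q_l)$-separated modulo $1$. So the right-hand side has sum $O(1)$ over each such block, and we add up the blocks.
\end{proof}

Put $\Delta(M)=\sum_kQ_k^{-1}\min(1,Q_{k+1}/M)^2$ if $p$ is irrational, and $\Delta(M)=M^{-2}$ if $p$ is rational.

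\begin{lemma}[Small divisor bound]\label{lem:small}
Let $f$ have size $A$, with $\sum_MMA(M)\Delta(M)<\infty$. Uniformly in $\theta$ (in $Q^{-1}\Z$ if $p$ is rational) and in $d\in\Z$,
\begin{align}
\Sc^\pm[f](\theta)&\ll\sum_MMA(M)\Delta(M),\label{eq:sd1}\\
\Sc^\pm[f](\theta+dp)-\Sc^\pm[f](\theta)&\ll\sum_M\min(|d|,M)A(M)\Delta(M).\label{eq:sd2}
\end{align}
\end{lemma}

\begin{proof}
We bound each dyadic piece $h=\varphi(\cdot/M)f$. If $p$ is rational, then $j\mapsto s(\theta\pm jp)$ is periodic with mean $0$, and~\eqref{eq:parts} suffices.

Otherwise apply Lemma~\ref{lem:vaaler} with $L=M$ and $Q_l\le M<Q_{l+1}$. The error term is $O(MA(M)/Q_l)$. For $k<l$, the points $rp$ with $0\le r<Q_{k+1}$ are $1/(2Q_{k+1})$-separated. Hence, by~\eqref{eq:parts},
\[
\sum_{Q_k\le|r|<Q_{k+1}}\frac{|\hat h(rp)|}{|r|}\ll\frac{MA(M)}{Q_k}\Bigl(\frac{Q_{k+1}}M\Bigr)^2 .
\]
This proves~\eqref{eq:sd1}. For~\eqref{eq:sd2}, use the triangle inequality when $|d|>M/4$. When $|d|\le M/4$, repeat the argument with $h(j\mp d)-h(j)$, whose derivative bounds gain a factor $|d|/M$.
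\end{proof}

Three sizes will occur. For each $k$, the sum over $M$ in~\eqref{eq:sd1} splits into geometric series, which gives the following bounds.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\text{size}&\text{bound for }\sum_MMA(M)\Delta(M)\\\hline
A_1=\min(t^{-1/2},\,nt^{-3/2})&U_n=\sum_kb_k\min\bigl(1,\sqrt{n/Q_{k+1}}\bigr)\\
A_2=\min(t^{1/2}/n,\,t^{-1/2})&T_n=\sum_kb_k\min\bigl(Q_{k+1}/n,1\bigr)\\
A_3=\min(t^{1/2}/n,\,nt^{-3/2})&\Theta_n=\sum_kb_k\min\bigl(Q_{k+1}/n,\sqrt{n/Q_{k+1}}\bigr)
\end{array}
\]
In the same way, $\sum_MM^{1/2}\Delta(M)\ll\sum_kb_k$ and
\begin{equation}\label{eq:ell}
\sum_MM^{1/2}A_1(M)\Delta(M)\ll\ell_n:=\sum_k\frac{\log(2\min(n,Q_{k+1}))}{Q_k}.
\end{equation}
We have $\Theta_n\le U_n\ll\sqrt n$ and $1\ll\ell_n\ll\min(U_n,\log2n)$, and $\ell_n\ll1$ when $\mu<\infty$. For rational $p$ we take $U_n=\ell_n=1$ and $T_n=1/n$.

\section{Asymptotics}\label{sec:asy}

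Let $(x,y)$ be $n$-admissible. Put $G_m=\Dc_{t_m}E_m$, so that $a_m=\gamma m^{-3/2}(\Dc_{t_m}K_0+G_m)$. Insert~\eqref{eq:stirling} into~\eqref{eq:rec}, divide by $\gamma n^{-1/2}$, and subtract $K_0=\sum a_m$. After multiplication by $n$ we obtain the exact identity
\begin{equation}\label{eq:master}
nE_n=\gamma\sum_{m\ge1}u_n(m)\bigl(\Dc_{t_m}K_0+G_m\bigr)+J_n,
\end{equation}
where
\[
u_n(m)=nm^{-3/2}\bigl((1-m/n)_+^{-1/2}-1\bigr),\qquad
J_n=n^{3/2}\sum_{j=1}^n\sum_{w\equiv jp}\xi_j(w)P_{n-j}(\sigma_w)\ll1.
\]
We first record that
\begin{equation}\label{eq:zeta}
\sum_{m\ge1}u_n(m)=n^{3/2}[z^n]\bigl(\Li_{3/2}(z)\Li_{1/2}(z)\bigr)-n\zeta(\tfrac32)=\tfrac32\zeta(\tfrac12)+O(1/n).
\end{equation}
This follows by singularity analysis from the expansion~\cite[Section~VI.8]{FS}
\begin{equation}\label{eq:li}
\Li_a(e^{-\tau})=\Gamma(1-a)\tau^{a-1}+\zeta(a)-\zeta(a-1)\tau+O(\tau^2).
\end{equation}

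The weight $u_n$ is singular at both $0$ and $n$. To separate the two ends, fix a smooth $\chi$ with $\chi=1$ on $(-\infty,\frac13]$ and $\chi(t)+\chi(1-t)=1$. Then $u_n(m)=u_n^{(1)}(m)+u_n^{(2)}(n-m)$, where both functions vanish for $t\le0$ and, for $t>0$,
\[
u_n^{(1)}(t)=nt^{-3/2}\bigl(\chi(\tfrac tn)(1-\tfrac tn)^{-1/2}-1\bigr),\qquad
u_n^{(2)}(t)=t^{-1/2}\chi(\tfrac tn)(1-\tfrac tn)^{-3/2}.
\]
They have size $A_1$, while $u_n^{(1)}-\frac12t^{-1/2}$ and $u_n^{(2)}-t^{-1/2}$ have size $A_2$. We put
\[
f_n(t)=u_n^{(1)}(t)+u_n^{(2)}(t)=nt^{-3/2}\bigl(\chi(\tfrac tn)(1-\tfrac tn)^{-3/2}-1\bigr),\qquad f_n^*(t)=f_n(t)-\tfrac32t^{-1/2}.
\]
Since $t_{n-j}\equiv jp$, Lemma~\ref{lem:sawid} and~\eqref{eq:zeta} turn~\eqref{eq:master} into
\begin{equation}\label{eq:master2}
nE_n=\tfrac32\gamma\zeta(\tfrac12)F-\gamma K_0\,\Lc[u_n^{(1)},u_n^{(2)}]+\gamma\sum_{m\ge1}u_n(m)G_m+J_n+O(1/n),
\end{equation}
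where
\[
\Lc[f,g]=\sum_{k\ge0}\lambda_k^-\bigl(\Sc^-[f](y+kp)+\Sc^+[g](x+kp)\bigr)+\sum_{k\ge0}\lambda_k^+\bigl(\Sc^+[f](x-kp)+\Sc^-[g](y-kp)\bigr).
\]
The shifts by $kp$ can be removed with~\eqref{eq:sd2}, because $\sum_k\lambda_k^\pm\min(k,M)\ll M^{1/2}$. Thus, if $f$ and $g$ have size $A$,
\begin{equation}\label{eq:unshift}
\Lc[f,g]=\Psi[f+g]+O\Bigl(\sum_MM^{1/2}A(M)\Delta(M)\Bigr),\qquad \Psi[f]:=\Sc^+[f](x)+\Sc^-[f](y).
\end{equation}

\begin{prop}[The remainder after one term]\label{prop:one}
For every slope,
\[
nE_n=-\gamma K_0\Psi[f_n]+O(\ell_n)\qquad\text{and}\qquad nE_n\ll U_n.
\]
\end{prop}

\begin{proof}
Let $\bar E_m$ be the supremum of $|E_m|$ over the $m$-admissible pairs in $[0,H]^2$. By~\eqref{eq:master2}, \eqref{eq:unshift} and~\eqref{eq:ell},
\[
nE_n=-\gamma K_0\Psi[f_n]+O\Bigl(\ell_n+\sum_m|u_n(m)|\bar E_m\Bigr),\qquad \Psi[f_n]\ll U_n.
\]
Here $|u_n(m)|\ll m^{-1/2}+(n-m)^{-1/2}$ for $m<n$, and $|u_n(m)|=nm^{-3/2}$ for $m\ge n$.

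We use this estimate three times. From $\bar E_m\ll1$ (Lemma~\ref{lem:rec}) we get $n\bar E_n\ll\sqrt n$. From this we get $n\bar E_n\ll U_n+\log2n$. For the last round, note that $U_m=\sum_kQ_k^{-1}\min(m,Q_{k+1})^{1/2}$ and
\[
\sum_m|u_n(m)|\frac{\log2m}m\ll1,\qquad
\sum_m|u_n(m)|\frac{\min(m,Q_{k+1})^{1/2}}m\ll\log(2\min(n,Q_{k+1})).
\]
Hence $\sum_m|u_n(m)|\bar E_m\ll\ell_n$.
\end{proof}

\begin{prop}[The second coefficient and the remainder after two terms]\label{prop:two}
Suppose that $p$ is rational or that~\eqref{C} holds. With $a_m$ and $F$ as in~\eqref{eq:am} and~\eqref{eq:F}, let
\begin{equation}\label{eq:K1}
\begin{split}
K_1(x,y)={}&\iint_{[0,x]\times[0,y]}\eta(y-v-x+u)\,dV^-(u)\,dV^+(v)\\
&+\lim_{N\to\infty}\Bigl[\sum_{m=1}^N\Bigl(\frac{ma_m}2+\sum_w\pi_m(w)K_0(\sigma_w)\Bigr)-3\gamma F\sqrt N\Bigr].
\end{split}
\end{equation}
The limit exists uniformly on $[0,H]^2$. If $p$ is rational, then $R_n=E_n-K_1/n$ is $O(n^{-2})$. If $p$ is irrational, then
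\[
nR_n=-\gamma K_0\Psi[f_n^*]+o(n^{-1/2})\qquad\text{and}\qquad nR_n\ll T_n.
\]
\end{prop}

\begin{proof}
Now $U_n\ll1$, so $E_m$ and $G_m$ are $O(1/m)$. Also $\sum_MM^{1/2}\Delta(M)<\infty$ and $T_n\to0$.

\emph{Step 1: the limit exists.} By Lemma~\ref{lem:small}, the dyadic series $\Sc^\pm[t^{-1/2}]$ converge uniformly. Their ordinary partial sums have the same uniform limits. By partial summation, it is enough to check that a sum of $s(\theta\pm jp)$ over at most $N$ consecutive $j$ is $o(\sqrt N)$. This is clear for rational $p$. For irrational $p$, a sum over $Q_k$ consecutive $j$ is $O(1)$ by the Denjoy--Koksma inequality (see~\cite[Chapter~2]{KN}). Cutting greedily into such blocks gives the bound $\sum_k\min(N,Q_{k+1})/Q_k$, which is $o(\sqrt N)$ by~\eqref{C} and dominated convergence.

Now use~\eqref{eq:stirling}, Lemma~\ref{lem:sawid}, \eqref{eq:diag} and $\sum_{m\le N}m^{-1/2}=2\sqrt N+\zeta(\frac12)+o(1)$. The limit in~\eqref{eq:K1} exists uniformly, and
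\[
K_1=\tfrac32\gamma\zeta(\tfrac12)F-\gamma K_0\,\Lc[\tfrac12t^{-1/2},t^{-1/2}]+\frac\gamma2\sum_{m\ge1}\frac{G_m}{\sqrt m}+J_\infty,
\]
where
\[
J_\infty=\gamma\sum_{j\ge1}\sum_{w\equiv jp}\xi_j(w)K_0(\sigma_w)+\sum_{m\ge0}\sum_{w\equiv t_m}\eta(w)P_m(\sigma_w).
\]

\emph{Step 2: subtracting the limit.} Define
\begin{align*}
W_1(t)&=t_+^{-5/2}\bigl((1-t)_+^{-1/2}-1-\tfrac t2\bigr),\\
W_2(t)&=t_+^{-3/2}(1-t)_+^{-3/2}-t_+^{-3/2}-(1-t)_+^{-3/2}.
\end{align*}
Then $u_n(m)-\frac12m^{-1/2}=n^{-3/2}\,m\,W_1(m/n)$.

To treat $J_n$, set $\xi_j=0$ for $j\le0$ and $P_m=0$ for $m<0$, and omit the arguments $w$ and $\sigma_w$. Write $\xi_j=\eta j_+^{-3/2}+\xi_j'$ and $P_m=\gamma K_0m_+^{-3/2}+P_m'$, so that $\xi'_j\ll j^{-5/2}$ and $P'_m\ll(1+m)^{-5/2}$. The difference $J_n-J_\infty$ is the sum, over all integers $j+m=n$ and all $w\equiv jp$, of
\begin{multline*}
n^{3/2}\xi_jP_m-\gamma\xi_jK_0-\eta P_m\\
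=\gamma\eta K_0\,n^{-3/2}W_2(m/n)+\xi_j'\,(n^{3/2}P_m-\gamma K_0)+\eta P_m'\,(n^{3/2}j_+^{-3/2}-1).
\end{multline*}
In the second term, the bracket is $O(j/n)$ for $1\le j\le n/2$. The range $j>n/2$ contributes $O(n^{-1}\sum_ma_m+n^{-3/2})$. So this term has sum $O(1/n)$. The same argument, with $j$ and $m$ exchanged, applies to the third term.

With $g_2(t)=\sum_{w\equiv t}\eta(w)K_0(\sigma_w)$, we deduce from~\eqref{eq:master2} that
\begin{equation}\label{eq:R}
\begin{split}
nR_n={}&-\gamma K_0\,\Lc[u_n^{(1)}-\tfrac12t^{-1/2},\,u_n^{(2)}-t^{-1/2}]\\
&+\frac{\gamma}{n^{3/2}}\sum_{m\ge1}W_1(m/n)\,mG_m+\frac{\gamma}{n^{3/2}}\sum_{m\in\Z}W_2(m/n)\,g_2(t_m)+O(1/n).
\end{split}
\end{equation}
The term $\Lc$ is $O(T_n)$. By~\eqref{eq:unshift}, it differs from $\Psi[f_n^*]$ by at most a constant times
\[
n^{-1/2}\sum_MM^{1/2}\Delta(M)\min(M/n,n/M)^{1/2}=o(n^{-1/2}).
\]
Each $W_i$ is $O(|t|^{-1/2})$ near $0$, $O(|1-t|^{-1/2})$ near $1$, and $O(|t|^{-3/2})$ at infinity. So the second line of~\eqref{eq:R} is $O(n^{-1/2})$, and $nR_n\ll T_n+n^{-1/2}\to0$. Consequently
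\[
mG_m=g_1(t_m)+m\Dc_{t_m}R_m=g_1(t_m)+o(1),\qquad\text{where } g_1(t):=\Dc_tK_1 .
\]

\emph{Step 3: a cancellation.} We claim that $\int_{\mathbb R}W_1=\int_{\mathbb R}W_2=0$. On $(0,1)$, the functions $t^{-5/2}(1-t)^{-1/2}$ and $(t(1-t))^{-3/2}$ have the primitives
\[
-\tfrac23(1+2t)(1-t)^{1/2}t^{-3/2}\qquad\text{and}\qquad 2(2t-1)(t(1-t))^{-1/2}.
\]
Their integrals over $[\varepsilon,1]$ and $[\varepsilon,1-\varepsilon]$ are therefore $\frac23\varepsilon^{-3/2}+\varepsilon^{-1/2}+o(1)$ and $4\varepsilon^{-1/2}+o(1)$. The subtracted terms cancel these, which proves the claim.

\emph{Step 4: irrational slopes.} By~\eqref{eq:K1}, $K_1$ is a uniform limit of finite sums of products of a function of $x$ and a function of $y$, both of bounded variation. Hence $g_1$ and $g_2$ can be approximated uniformly, to any accuracy, by functions of $t$ whose variation is bounded independently of $(x,y)$. By Koksma's inequality~\cite[Chapter~2]{KN}, the average of $g_i(t_m)$ over $N$ consecutive $m$ tends to $\int_0^1g_i$ as $N\to\infty$, uniformly in $(x,y)$ and in the starting point. Approximating $W_i$ by step functions, we obtain
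\[
\frac1n\sum_mW_i(m/n)g_i(t_m)\longrightarrow\int_{\mathbb R}W_i\cdot\int_0^1g_i=0
\]
uniformly. So the second line of~\eqref{eq:R} is $o(n^{-1/2})$. Finally $T_n\ge n^{-1/2}$, as the index $k$ with $Q_k\le n<Q_{k+1}$ shows.

\emph{Step 5: rational slopes.} Now $g_i(t_m)$ is periodic in $m$. Outside the $1/n$-neighbourhoods of $0$ and $1$, the variation of $W_i$ is $O(\sqrt n)$. By Step~3, the sum $\frac1n\sum W_i(m/n)$ over any residue class modulo $Q$ is therefore $O(n^{-1/2})$. With $\bar R_m=\sup|R_m|$, \eqref{eq:R} gives
\[
n\bar R_n\ll n^{-1}+n^{-3/2}\sum_m|W_1(m/n)|\,m\bar R_m .
\]
Starting from $m\bar R_m\ll m^{-1/2}$, one application gives $n\bar R_n\ll n^{-1}\log2n$, and a second gives $n\bar R_n\ll n^{-1}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Part~(i) is Proposition~\ref{prop:two}. The bound in~(ii) follows from $U_n\ll\sqrt n$, which also settles the case $\mu=\infty$ of~(iii).

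Let $\mu<\infty$ and $\vartheta=\frac12-\frac1{\mu-1}$. For small $\varepsilon>0$ we have $b_k\ll_\varepsilon Q_{k+1}^{\vartheta+\varepsilon}$. Since the $Q_k$ grow at least geometrically, $T_n\ll_\varepsilon n^{\vartheta+\varepsilon}$ if $\mu<3$, and $U_n\ll_\varepsilon n^{\vartheta+\varepsilon}$ if $\mu\ge3$. If $\mu=3$ and~\eqref{C} holds, then $\vartheta=0$ and $T_n\ll1$. This gives the bound in~(iii).

For badly approximable slopes, $b_k\asymp Q_{k+1}^{-1/2}$. Hence $T_n\ll n^{-1/2}$, which is the bound in~(iv).
\end{proof}

\section{The error terms are optimal}\label{sec:opt}

In this section $p$ is irrational and $x$ is fixed. Let $Z_n$ be the value of $\Psi[f_n]$ at $(x,y_n)$. When~\eqref{C} holds, let $Z_n^*$ be the value of $\Psi[f_n^*]$ there. By Propositions~\ref{prop:one} and~\ref{prop:two}, we need lower bounds for these two sequences. We first isolate the frequency $Q_k$ of the sawtooth.

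\begin{lemma}[One resonance]\label{lem:res}
There are constants $c,C,C_0>0$ with the following property. Let $k\ge C_0$ and $Q_l\ge C_0Q_k$. Put $L=4Q_l$ and $N=\Lambda L$, where $\Lambda\ge C_0$ is an integer. Then
\[
\max_{|n-N|\le N/2}|Z_n|\ge c\,b_k-C\,\frac{U_N}\Lambda,
\]
and, if~\eqref{C} holds,
\[
\max_{|n-N|\le N/2}|Z_n^*|\ge c\,b_k\frac{Q_{k+1}}N-C\,\frac{\Theta_N}\Lambda.
\]
\end{lemma}

\begin{proof}
We treat the two cases together. In the first, let $f=f_N$ and $\omega=Q_{k+1}^{1/2}$. In the second, let $f=f_N^*$ and $\omega=Q_{k+1}^{3/2}/N$. We take $C_0\ge4$, so that $l>k$. Choose $\delta\equiv Q_kp$ with $|\delta|=\|Q_kp\|\asymp1/Q_{k+1}$. By~\eqref{eq:cf}, $L|\delta|\ge2$.

\emph{The test sequence.} Fix a smooth $\psi$ supported in $(-1,1)$ with $\psi(0)=1$. Define $g\colon\Z\to\mathbb C$ by $\hat g(\theta)=\psi(L(\theta-\delta))$ for $|\theta|\le\frac12$. Then $g(d)\ll L^{-1}(1+|d|/L)^{-3}$ and $\hat g(0)=0$, so
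\begin{equation}\label{eq:g}
\sum_dg(d)=0,\qquad\sum_d|g(d)|\ll1,\qquad\sum_d|d\,g(d)|\ll L.
\end{equation}
Let $\tilde Z_d$ be the value of $\Psi[f]$ at $(x,y_N+dp)$, where the weight $f$ is kept fixed. The term $\Sc^+[f](x)$ does not depend on $d$. Therefore
\[
\sum_dg(d)\tilde Z_d=\sum_mh(m)s(y_N+mp),\qquad\text{where }\hat h(\theta)=\hat g(\theta)\hat f(-\theta).
\]
(We argue first with finitely many dyadic pieces of $f$. The bounds leading to~\eqref{eq:peak} are uniform in their number, so~\eqref{eq:peak} passes to the limit.)

On the support of $\hat g$ we have $|\theta|\asymp1/Q_{k+1}$. The weight $f$ has size $t^{-1/2}$, respectively $t^{1/2}/N$. By~\eqref{eq:parts}, the $i$-th derivative of $\hat f(-\theta)$ is $O(\omega Q_{k+1}^i)$ there, for $i\le2$. It follows that $h(m)\ll\omega L^{-1}(1+|m|/L)^{-2}$, and Lemma~\ref{lem:vaaler} applies. If $|r|\le Q_l/2$ and $r\ne Q_k$, then $\|rp-\delta\|>2/L$ by~\eqref{eq:cf}, so $\hat h(rp)=0$. Only one frequency is left:
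\begin{equation}\label{eq:peak}
\sum_dg(d)\tilde Z_d=c_{Q_k}\,e(Q_ky_N)\,\hat f(-\delta)+O(\omega/Q_l).
\end{equation}

\emph{The main term.} The function $f_N-\frac32t^{-1/2}$ has size $t^{1/2}/N$, and $f_N^*-\frac{15}8t^{1/2}/N$ has size $t^{3/2}/N^2$. Hence, up to $O(\omega Q_{k+1}/N)$, the number $\hat f(-\delta)$ equals
\[
\tfrac32\Li_{1/2}(e(-\delta)),\qquad\text{respectively}\qquad\tfrac{15}{8N}\Li_{-1/2}(e(-\delta)).
\]
Here dyadic summation agrees with Abel summation, because~\eqref{eq:parts} holds uniformly for $t^{\pm1/2}e^{-\varepsilon t}$. By~\eqref{eq:li}, these values have modulus $\asymp\omega$ for large $k$. So, if $C_0$ is large enough, \eqref{eq:peak} has modulus $\gg\omega/Q_k$.

\emph{Letting the weight vary.} For $|d|\le N/2$, the function $f_{N+d}-f_N=f^*_{N+d}-f^*_N$ has size $(|d|/N)A_3$, with $n=N$. So $\tilde Z_d$ differs from $Z_{N+d}$, respectively $Z^*_{N+d}$, by $O(|d|\Theta_N/N)$.

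For $|d|>N/2$, use~\eqref{eq:sd2} and $\min(|d|,M)\le2(|d|/N)\min(N,M)$. In the first case this gives $\tilde Z_d-Z_N\ll|d|U_N/N$. In the second it gives $\tilde Z_d-Z^*_N\ll|d|\Theta_N/N$, because $\min(N,M)A_2(M)=MA_3(M)$.

By~\eqref{eq:g}, the left-hand side of~\eqref{eq:peak} is thus $O(\max|Z_n|+U_N/\Lambda)$, respectively $O(\max|Z_n^*|+\Theta_N/\Lambda)$. The lemma follows.
\end{proof}

A single frequency cannot detect the divergence of $\sum b_k$ when the $b_k$ are bounded. To add up many frequencies we use Riesz products, as in the proof of Sidon's theorem on lacunary series~\cite[Chapter~VI]{Zyg}.

\begin{lemma}[Many resonances]\label{lem:riesz}
If $(Z_n)$ is bounded, then~\eqref{C} holds.
\end{lemma}

\begin{proof}
Suppose that $|Z_n|\le C$, and fix $d\ge1$. As above, replacing $f_{N+d}$ by $f_N$ changes $Z_{N+d}$ by $O(d\Theta_N/N)=o(1)$. Also $f_N(j+d)-f_N(j)\ll_d(1+|j|)^{-3/2}$ uniformly in $N$. By dominated convergence, as $N\to\infty$,
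\[
Z_{N+d}-Z_N=Y_d(y_N)+o(1),\qquad Y_d(\theta):=\frac32\sum_{j\in\Z}\bigl((j+d)_+^{-1/2}-j_+^{-1/2}\bigr)s(\theta-jp).
\]
The series converges uniformly, so $Y_d$ is right-continuous. Every tail of $(y_N)$ is dense in $[0,1)$, hence $|Y_d|\le2C$ everywhere.

The function $Y_d$ has mean $0$. For $r\ne0$, its $r$-th Fourier coefficient is $\omega_r(e(rdp)-1)$, where $\omega_r=-3\Li_{1/2}(e(-rp))/(4\pi ir)$. By~\eqref{eq:li},
\[
|\omega_r|\ll|r|^{-1}\|rp\|^{-1/2},\qquad\text{and}\qquad|\omega_{Q_k}|\gg b_k\quad\text{for large }k.
\]

Let $D$ be a large even integer. Let $I$ be a finite set of large indices, all in one residue class modulo $D$. The product
\[
\Pi(\theta)=\prod_{k\in I}\bigl(1+\cos(2\pi Q_k\theta+\phi_k)\bigr)=\sum_r\Pi_r\,e(-r\theta)
\]
is non-negative. It has mean $1$, because $Q_{k+D}\ge2^{D/2}Q_k$. Thus $|\int_0^1Y_d\Pi|\le2C$. Taking Ces\`aro means in $d$ gives
\[
\Bigl|\sum_{r\ne0}\Pi_r\omega_r\Bigr|\le2C.
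\]
Choose the phases $\phi_k$ so that the pair $r=\pm Q_k$ contributes $|\omega_{Q_k}|$.

Every other frequency is a signed sum of several $Q_j$. Let $k$ be its smallest index and $k+iD$ its largest, with $i\ge1$. By~\eqref{eq:cf}, $|r|\gg2^{iD/2}Q_k$ and $\|rp\|\gg1/Q_{k+1}$. Hence $|\omega_r|\ll2^{-iD/2}b_k$. For given $k$ and $i$, the corresponding $|\Pi_r|$ add up to at most $2^i$. These frequencies therefore contribute $O(2^{-D/2}\sum_{k\in I}b_k)$ in total.

For $D$ large enough we conclude that $\sum_{k\in I}b_k\ll C$, uniformly in $I$. Summing over the $D$ residue classes proves~\eqref{C}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Recall that $K_0\ge1$.

\emph{Badly approximable slopes.} Apply Lemma~\ref{lem:res} with $l-k$ a large constant. Then $L\asymp Q_{k+1}$, $b_k\asymp L^{-1/2}$ and $\Theta_N\le T_N\ll N^{-1/2}$. We get
\[
\max_{|n-N|\le N/2}|Z_n^*|\ge(c'\Lambda^{-1/2}-C'\Lambda^{-1})N^{-1/2}.
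\]
Fix $\Lambda$ so that the bracket is positive, and let $k\to\infty$. By Proposition~\ref{prop:two}, $R_n(x,y_n)$ is not $o(n^{-3/2})$. This proves~(iii) and~(iv) for these slopes.

\emph{Other slopes: the choice of $k$.} If $\mu=2$, let $\tau=1$. If $\mu>2$, let $\frac1{\mu-1}<\tau<1$, and require $\tau<\frac12$ when $\mu>3$. In each case the sequence $Q_{k+1}^\tau/Q_k$ is unbounded. Let $k$ tend to infinity along the indices at which it reaches a new maximum. Then $Q_{k+1}/Q_k\to\infty$, and
\begin{equation}\label{eq:record}
b_kQ_{k+1}^{\tau-1/2}\to\infty,\qquad b_j\le b_k(Q_{j+1}/Q_{k+1})^{1/2-\tau}\quad\text{for }j\le k.
\end{equation}
So we may take $l=k+1$ and $N=4\Lambda Q_{k+1}$.

For fixed $\Lambda$, the indices $j>k$ contribute $O(\sqrt N/Q_{k+1})=o(b_k)$ to $\Theta_N$ and to $U_N$. By~\eqref{eq:record}, the indices $j\le k$ contribute $O(b_k/\Lambda)$ to $\Theta_N$. If $\tau<\frac12$, they contribute $O(b_k)$ to $U_N$. The last two constants do not depend on $\Lambda$. We now fix $\Lambda$ large enough for the first term to dominate in Lemma~\ref{lem:res}, and distinguish three cases.

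\emph{Condition~\eqref{C} holds.} Lemma~\ref{lem:res} gives $n\asymp Q_{k+1}$ with $|Z_n^*|\gg b_k$. By~\eqref{eq:record} and Proposition~\ref{prop:two}, the sequence $n^{1/2+\tau}R_n(x,y_n)$ is unbounded. This proves~(iv). It also proves~(iii), since $\tau$ can be taken equal or arbitrarily close to $\frac1{\mu-1}$.

\emph{The case $\mu>3$.} Lemma~\ref{lem:res} gives $n\asymp Q_{k+1}$ with $|Z_n|\gg b_k\gg n^{1/2-\tau}$. This dominates $\ell_n\ll\log n$. So Proposition~\ref{prop:one} gives $|E_n(x,y_n)|\gg n^{-1/2-\tau}$ for these $n$, which proves (ii)--(iv).

\emph{The case where $\mu=3$ and~\eqref{C} fails.} Here $\ell_n\ll1$. By Lemma~\ref{lem:riesz} and Proposition~\ref{prop:one}, $nE_n(x,y_n)$ is unbounded. The exponent claimed in~(iii) is $-1$, so (ii)--(iv) follow.
\end{proof}

\section{Back to Knuth's ratio}\label{sec:ratio}

Consider two parallel lines for which the origin has altitudes $x'>x\ge0$. Take the endpoint on $X+Y=n$ whose altitude with respect to the lower line is $y_n$. Let $A_n$ and $B_n$ count the paths to this point below the upper and the lower line. A prime on $K_0$, $K_1$, $E_n$ or $R_n$ means evaluation at $(x',y_n+x'-x)$ instead of $(x,y_n)$. Knuth's constants become the bounded functions
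\[
\kappa_1(y_n)=\frac{K_0'}{K_0},\qquad\kappa_2(y_n)=\frac{K_0'K_1-K_0K_1'}{K_0^2}.
\]

\begin{coro}[Knuth's ratio for an irrational slope]
Let $\alpha$ be irrational and $x\ge0$. If~\eqref{C} holds, then
\[
\frac{A_n}{B_n}=\kappa_1(y_n)-\frac{\kappa_2(y_n)}n+O\Bigl(\frac{T_n}n\Bigr).
\]
For almost every $x'>x$, the remainder is not $o(n^{-3/2})$, and its exact exponent in the sense of Theorem~\ref{main}(iii) is $-\frac12-\frac1{\mu-1}$. If $\mu>3$, then $n(A_n/B_n-\kappa_1(y_n))$ is unbounded for almost every $x'>x$.
\end{coro}

\begin{proof}
Under~\eqref{C}, the remainder is $\kappa_1(R_n'/K_0'-R_n/K_0)+O(n^{-2})$, which gives the upper bound. For every slope, $A_n/B_n-\kappa_1=\kappa_1(E_n'/K_0'-E_n/K_0)+O(1/n)$.

For the lower bounds, subtract~\eqref{eq:peak} for $x$ from~\eqref{eq:peak} for $x'$. The main term acquires the factor $e(Q_k(x'-x))-1$. So Lemma~\ref{lem:res} holds for the difference of the two sequences whenever $\|Q_k(x'-x)\|\ge\frac14$. By Weyl's metric theorem~\cite[Chapter~1]{KN}, along any given infinite set of indices $k$ this happens infinitely often for almost every $x'$. We apply this to the sets of indices used in Section~\ref{sec:opt}, for countably many values of $\tau$.
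\end{proof}

\begin{example}[Two rational checks]
For Dyck paths, $p=\frac12$ and $x=y=0$. Then $K_0=2$, and~\eqref{eq:K1} gives $K_1=-\frac12-2-2$. The ratio $K_1/K_0=-\frac94$ matches the factor $1-\frac9{8k}$ in the asymptotics of the $k$-th Catalan number, where $n=2k$.

Knuth's problem is the case $p=\frac27$, $x=0$, $x'=\frac17$, $y=\frac37$, with length $7k-2$ for his index $k$. Let $z\approx-0.8067$ be the real root of $2z^5+4z^4+6z^3+8z^2+10z+5$. Factoring the kernel gives $V^-(\frac17)=-1/z$, and shows that $V^+(\frac i7)$ is proportional to $\sum_{j=0}^i(i+1-j)z^j$. Hence
\[
\kappa_1=-1-\frac5{z^4+2z^3+3z^2+4z}\approx1.6303,
\]
which is the value found in~\cite{BW}.
\end{example}

\begin{example}[Three irrational slopes]
Below the line $Y=X/\sqrt2$, the example named in~\cite{BW}, the two-term expansion has a remainder $R_n$ which is $O(n^{-3/2})$ and not $o(n^{-3/2})$. The slope $\exp(1)$ has $\mu=2$ and unbounded partial quotients, so its remainder is $O(n^{-3/2+\varepsilon})$ but not $O(n^{-3/2})$. For a Liouville slope there is no second term, and the bound $E_n=O(n^{-1/2})$ cannot be improved by any power of $n$.
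\end{example}

\section{Conclusion}

The expansion which Banderier and Wallner obtained for the slope $2/5$ falls into three regimes as the slope varies. For rational slopes it holds with remainder $O(n^{-2})$. Under~\eqref{C} its two terms survive, but the remainder is larger. When~\eqref{C} fails, only the first term survives.

Three tools replaced the kernel method. The Baxter--Spitzer identity gave a recurrence valid for all slopes. The sawtooth identity reduced the remainder to smoothed Hecke sums. Fourier analysis at the frequencies $Q_k$ then gave matching upper and lower bounds.

We have treated only North and East steps, with both endpoints at bounded distance from the line. For other step sets, such as North, East and North-East, the altitudes at a given time need not lie in a single coset of a lattice. Lemma~\ref{lem:sawid} then has no direct analogue, and we leave open what replaces~\eqref{C}.

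\begin{thebibliography}{99}
\bibitem{BF} C. Banderier and P. Flajolet. Basic analytic combinatorics of directed lattice paths. \emph{Theoret. Comput. Sci.} 281 (2002), 37--80.
\bibitem{BW} C. Banderier and M. Wallner. The kernel method for lattice paths below a line of rational slope. In \emph{Lattice Path Combinatorics and Applications}, Dev. Math. 58, Springer, 2019. arXiv:1606.08412.
\bibitem{Biz} M. T. L. Bizley. Derivation of a new formula for the number of minimal lattice paths from $(0,0)$ to $(km,kn)$\dots\ \emph{J. Inst. Actuaries} 80 (1954), 55--62.
\bibitem{DTW} D. Denisov, A. Tarasov and V. Wachtel. Expansions for random walks conditioned to stay positive. arXiv:2401.09929.
\bibitem{DF} D. Dolgopyat and K. Fernando. An error term in the central limit theorem for sums of discrete random variables. \emph{Int. Math. Res. Not.}, 2023.
\bibitem{Don} R. A. Doney. Local behaviour of first passage probabilities. \emph{Probab. Theory Related Fields} 152 (2012), 559--588.
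\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{GX} I. Grama and H. Xiao. Local limit theorems for conditioned random walks by the heat kernel approximation. arXiv:2509.14009.
\bibitem{Hec} E. Hecke. \"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins. \emph{Abh. Math. Sem. Univ. Hamburg} 1 (1922), 54--76.
\bibitem{KN} L. Kuipers and H. Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.
\bibitem{NT} T. Nakamigawa and N. Tokushige. Counting lattice paths via a new cycle lemma. \emph{SIAM J. Discrete Math.} 26 (2012), 745--754.
\bibitem{Tar} A. Tarasov. Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints. arXiv:2610.33612.
\bibitem{Vaa} J. D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12 (1985), 183--216.
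\bibitem{VW} V. A. Vatutin and V. Wachtel. Local probabilities for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 143 (2009), 177--217.
\bibitem{Zyg} A. Zygmund. \emph{Trigonometric Series}, Vol.~I, 2nd ed. Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
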